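# Sharp $\ell^p$ mixing times for the Burnside process on words, from every starting state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis, Lin and Ram showed that the binary Burnside process has worst-case $\ell^2$ cutoff at $\frac{\log 2}{2}\frac n{\log n}$. We find the $\ell^p$ cutoff time for every $1<p\le\infty$, every fixed alphabet size $k$, and every sequence of starting words whose mixing time diverges. For $k\ge3$ the worst-case $\ell^2$ time is $\frac{k\log 3}{6(k-1)}\frac n{\log n}$, attained by words with three colours. The $\ell^2$ window is a single step. For binary words in which both colours have positive density, we also compute the chi-square distance near the cutoff up to a factor $1+o(1)$.

## 1. Introduction

Fix $k\ge2$ and $\theta>0$. One step of the chain $K$ on $[k]^n$ goes as follows. From a word $x$, choose a permutation of the coordinates that fixes $x$, with probability proportional to $\theta^{\#\text{cycles}}$. Then give each cycle an independent uniform colour. The case $\theta=1$ is the Burnside process, and general $\theta$ is its twisted version [DZ, FP1].

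The chain is reversible, with stationary law $\pi_n$. Put
$$d_p(x,t)=\Big\|\frac{K^t(x,\cdot)}{\pi_n}-1\Big\|_{\ell^p(\pi_n)},\qquad t_p(x,\varepsilon)=\min\{t:d_p(x,t)\le\varepsilon\}.$$
The distance $d_p$ is nonincreasing in $t$. Write $\chi_x^2(t)=d_2(x,t)^2$ and $\chi^2_{\rm avg}=\sum_x\pi_n(x)\chi_x^2$. Let $n_a$ be the number of coordinates of $x$ with colour $a$, and set
$$m=m(x)=n-\max_a n_a .$$

### Previous results

For $k=2$ and $\theta=1$, Diaconis, Lin and Ram [DLR1, Theorem 1.1] proved $\ell^2$ cutoff at $(1+o(1))\frac{\log2}2\frac n{\log n}$ in the worst case, on average, and from the balanced word. For the other words with $m\asymp n$ they found the order $n/\log n$, but not the constant. For $k\ge3$ they proved a lower bound of order $n/\log n$. They asked for a matching upper bound, and for a "shape theorem" for $\chi^2_{\rm avg}$ in the binary case.

The binary $\ell^2$ mixing time is bounded when $m=0$ [DZ] and when $m=1$ [DLR2]. The introduction of [DLR2] asks how it passes from bounded to order $n/\log n$.

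Total variation is well understood. Crane and Lalley [CL] proved cutoff at order $\log n$. Nestoridi and Sly [NS] found the Gaussian profile of the binary chain. Feng and Paguyo [FP2] extended it to all $k,\theta$ and all starts with $m\to\infty$, where the mixing time has order $\log m$.

The spectral gap does not depend on $n\ge2$ [FP1]. So for $1<p<\infty$, the general theory of Chen and Saloff-Coste [CS] gives $\ell^p$ cutoff with a bounded window whenever the mixing time diverges. It does not locate the cutoff.

### New results

Let $\kappa=\theta(1-1/k)$. For $n\ge4$ and a nonconstant word $x$, define
$$T(x)=\frac1\kappa\,\max_{\mathcal P}\ \frac{\sum_{B\in\mathcal P}n_B\log(n/n_B)}{\sum_{B\in\mathcal P}\log n_B},\qquad n_B=\sum_{a\in B}n_a .$$
Here $\mathcal P$ ranges over the partitions of the colours present in $x$ into **two or three** blocks.

**Theorem 1.** Fix $k\ge2$, $\theta>0$ and $p\in(1,\infty]$, and put $q=1-1/p$. Let $x=x^{(n)}$ be any sequence of words.

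(a) If $m\to\infty$, then $T=T(x)\to\infty$. For each $\epsilon\in(0,1)$,
$$d_p\big(x,\lfloor(1-\epsilon)qT\rfloor\big)\to\infty,\qquad d_p\big(x,\lceil(1+\epsilon)qT\rceil\big)\le e^{-cT}\ \text{ for large }n,$$
where $c=c(k,\theta,p)>0$. In particular, $t_p(x,\varepsilon)\sim qT(x)$ for every $\varepsilon>0$.

(b) If $m\to\infty$, then $\chi_x^2\big(t_2(x,\varepsilon)+1\big)\to0$ for every fixed $\varepsilon>0$, however large.

(c) If $m$ is bounded, then $t_p(x,\varepsilon)$ is bounded for every $\varepsilon>0$.

Let $H$ denote entropy, and write $H(\rho)=H(\rho,1-\rho)$. For a probability vector $\mu$ on $[k]$, let $H_r(\mu)$ be the largest entropy of an image of $\mu$ under a map $[k]\to[r]$.

**Corollary 2.**

(a) For $k=2$, $\theta=1$ and $m\to\infty$,
$$t_2(x,\varepsilon)\sim\frac{nH(m/n)}{\log(m(n-m))}.$$
If $m=n^{a+o(1)}$ with $0\le a<1$, this is asymptotic to $\frac{1-a}{1+a}\,m$.

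(b) If the colour frequencies of $x$ converge to $\mu$, and $\mu$ is not a point mass, then
$$t_p(x,\varepsilon)\sim\frac q\kappa\max\Big\{\frac{H_2(\mu)}2,\frac{H_3(\mu)}3\Big\}\frac n{\log n}.$$

(c) With $r=\min(k,3)$,
$$\max_x t_p(x,\varepsilon)\sim\frac q\kappa\,\frac{\log r}{r}\,\frac n{\log n}.$$
For $p=2$ this is also the cutoff time of $\chi^2_{\rm avg}$.

The equidistributed word need not be the slowest. For $k=4$, the maximum in (b) is $\frac{\log2}2$ for four equally frequent colours, but $\frac{\log 3}3$ for three.

The second theorem sharpens the binary result. Put $\xi=\tanh(s/2)$ and
$$\psi_\rho(s)=\min_{y\in\mathbb R}\big[(1-\rho)\log(1+\xi e^y)+\rho\log(1+\xi e^{-y})\big],\qquad G_\rho(t)=\max_{0<s\le1}\Big(\frac{es}{\pi t}\Big)^{2t}e^{-n\psi_\rho(s)}.$$

**Theorem 3.** Let $k=2$ and $\theta=1$. Fix $\rho_0\in(0,\frac12]$ and $0<c_0<1<C_0$. Uniformly over words with $\rho=m/n\ge\rho_0$ and integers $t\in[c_0n/\log n,\,C_0n/\log n]$,
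$$\chi_x^2(t)=(1+o(1))\frac{G_\rho(t)}{2\pi_n(x)}+O(2^{-t}),\qquad \chi^2_{\rm avg}(t)=(1+o(1))\,2^{n-1}G_{1/2}(t)+O(2^{-t}).$$
Let $\sigma=\sqrt{\rho(1-\rho)}$. For large $n$, the equation $G_\rho(t_*)=2\pi_n(x)$ has a unique real solution in $[1,n/\log n]$, and
$$t_*=\frac{nH(\rho)}{2\log(\pi\sigma n/2)}+O\Big(\frac n{\log^3n}\Big).$$
For integers $t=t_*+O(1)$,
$$\chi_x^2(t)\sim(\pi\sigma n/2)^{2(t_*-t)}.$$
Hence $t_2(x,\varepsilon)=\lceil t_*+O(1/\log n)\rceil$. The same conclusions hold for $\chi^2_{\rm avg}$, with $\rho=\frac12$ and with $2^{-n}$ in place of $\pi_n(x)$.

**Method.** The lower bound in Theorem 1 merges colours in the first step and then holds still. The holding argument is from [DLR1], where it is credited to Teyssier. The main work is to show that no other way of retaining information is cheaper. This rests on a deterministic inequality for products of stochastic matrices, Lemma 4.

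## 2. Preliminaries and the lower bound

Constants $c,C>0$ do not depend on $n$, $x$ or $t$, and may change from line to line. Put $\alpha=\theta/k$, so that $\kappa=(k-1)\alpha$. Write $(a)_j$ for the rising factorial, and $n_{ab}=\#\{i:x_i=a,\ y_i=b\}$. By [FP1, Proposition 4.2],
$$K(x,y)=\prod_a\frac{\prod_b(\alpha)_{n_{ab}}}{(\theta)_{n_a}},\qquad \pi_n(x)=\frac{\prod_a(\theta)_{n_a}}{(k\theta)_n}.\tag{1}$$

Let $S_1,S_2,\dots$ be independent $k\times k$ stochastic matrices with independent Dirichlet$(\alpha,\dots,\alpha)$ rows, and let $M_t=S_1\cdots S_t$. The Dirichlet moment formula turns (1) into the cut-and-paste representation of [CL, FP1]:
$$K^t(x,y)=\mathbb E\,M_t^{\otimes n}(x,y),\qquad M^{\otimes n}(x,y)=\prod_iM(x_i,y_i).\tag{2}$$
Stirling's formula gives
$$\log\frac1{\pi_n(x)}=\sum_an_a\log\frac n{n_a}+O(\log n).\tag{3}$$

Let $\mathcal O_x$ be the set of rearrangements of $x$. Separating the most frequent colour from the others gives
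$$\log|\mathcal O_x|\le\sum_an_a\log\frac n{n_a}\le m\log\frac{ekn}m,\qquad \kappa T\ge\frac{m\log(n/m)}{\log(nm)}.\tag{4}$$
Each denominator in the definition of $T$ lies between $\log(n/3)$ and $3\log n$. Also $n/m\ge k/(k-1)$. So, as $m\to\infty$,
$$cm/\log m\le T\le Cm,\qquad\text{and}\qquad T\asymp n/\log n\ \text{ if }m\asymp n.\tag{5}$$

**Lower bound in Theorem 1(a).** Take a maximizing partition $\mathcal P$, and put $D=\kappa\sum_B\log n_B\asymp\log n$. Obtain $y$ from $x$ by giving each block its own single colour. By (1) and (3),
$$K(x,y)\ge n^{-C},\qquad K(y,y)=\prod_B\frac{(\alpha)_{n_B}}{(\theta)_{n_B}}\ge ce^{-D},\qquad \log\frac1{\pi_n(y)}=TD+O(\log n).$$
Since $1+d_p(x,t)\ge K(x,y)K(y,y)^{t-1}\pi_n(y)^{-q}$, we obtain
$$\log(1+d_p(x,t))\ge(qT-t)D-Ct-C\log n.\tag{6}$$
At $t=\lfloor(1-\epsilon)qT\rfloor$, the right side is at least $(\epsilon q-o(1))TD$, which tends to infinity. ∎

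## 3. Products of stochastic matrices

For a stochastic matrix $M$ with positive entries, define
$$\Delta(M)=\max_{a,b,c,d}\log\frac{M(a,c)M(b,d)}{M(a,d)M(b,c)},\qquad \tau(M)=\tanh\frac{\Delta(M)}4,\qquad s(M)=-\log\tau(M).$$
Birkhoff's theorem [Se, Chapter 3] gives $\tau(AB)\le\tau(A)\tau(B)$. Hence
$$s(AB)\ge s(A)+s(B),\qquad \mathbb E\,\tau(M_t)\le b_0^t,\quad\text{where } b_0=\mathbb E\,\tau(S_1)<1.\tag{7}$$

Define the *cost* $W(M)=-\sum_{c,d}\log M(c,d)$. For $2\le r\le k$, define
$$\Lambda_r(M)=\max_{a_1,\dots,a_r\text{ distinct}}\ \sum_{j=1}^r\log^+\max_c\frac{M(a_j,c)}{\sum_{l\ne j}M(a_l,c)}.$$
This measures how well $M$ keeps $r$ colours apart. Note that $\Lambda_2=\Delta$.

**Lemma 4.** For any positive stochastic $k\times k$ matrices $A_1,\dots,A_w$ with $w>k$,
$$\sum_{i=1}^wW(A_i)\ge(k-1)(w-k)\,\Lambda_r(A_1\cdots A_w).$$

*Proof.* Fix maximizing rows $a_1,\dots,a_r$. Let $\lambda_1,\dots,\lambda_r$ be the corresponding summands, and put $L=(k-1)\sum_j\lambda_j$. Let $u_i^j$ be row $a_j$ of $A_1\cdots A_i$.

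For a colour $c$, let $U_i(c)\le V_i(c)$ be the two smallest of the $r$ numbers $-\log u_i^j(c)$. Put $\Phi_i(c)=(U_i(c)+V_i(c))/2$. Consider the metric tree made of $r$ half-lines, called legs, glued at their origins. Let $z_i(c)$ be the point at height $(V_i(c)-U_i(c))/2$ on the leg $j$ that attains $U_i(c)$. In case of a tie, this point is the origin.

*Step 1: one entry.* We claim that
$$-\log A_{i+1}(c,d)\ge\Phi_{i+1}(d)-\Phi_i(c)+\operatorname{dist}\big(z_i(c),z_{i+1}(d)\big).\tag{8}$$
Call the left side $\ell$. Write $U,V$ for the values at $(i,c)$, and $U',V'$ for those at $(i+1,d)$. For every $j$,
$$-\log u_{i+1}^j(d)\le-\log u_i^j(c)+\ell.$$
Therefore $\ell\ge\max(U'-U,V'-V)$. This is (8) when the two points lie on a common leg. Otherwise, the index that attains $U$ does not attain $U'$, so $\ell\ge V'-U$. This is (8) for points on different legs.

*Step 2: one matrix.* The quantity $\max_c u_i^j(c)/\sum_{l\ne j}u_i^l(c)$ is nonincreasing in $i$. So if $\lambda_j>0$, then for every $i$ some point $z_i(c)$ lies on leg $j$ at height at least $\lambda_j/2$. On the other hand, not all $k$ points $z_i(c)$ lie at positive height on leg $j$, because one probability vector cannot exceed another in every coordinate.

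Fix $0<h<\lambda_j/2$. Let $b$ and $b'$ count the colours whose points lie above height $h$ on leg $j$, at times $i$ and $i+1$ respectively. Then $1\le b,b'\le k-1$. The number of pairs $(c,d)$ separated by cutting leg $j$ at height $h$ is
$$b(k-b')+b'(k-b)\ge2(k-1).$$
The inequality holds because the left side is affine in each variable, and it holds at the four corners. Integrating over $h$ and summing over $j$ gives
$$\sum_{c,d}\operatorname{dist}(z_i(c),z_{i+1}(d))\ge L.$$

Put $\overline\Phi_i=\sum_c\Phi_i(c)$. Summing (8) over $c,d$ now gives
$$W(A_{i+1})\ge L+k(\overline\Phi_{i+1}-\overline\Phi_i).\tag{9}$$

*Step 3: telescoping.* Since $u_i^j(d)\ge\min_cA_i(c,d)$, we have $0\le\overline\Phi_i\le W(A_i)$. If every $W(A_i)\ge L$, we are done. Otherwise take the first $i$ with $W(A_i)<L$, and sum (9) from that index on. The total cost is at least
$$(i-1)L+W(A_i)+(w-i)L-kW(A_i)\ge(w-k)L.\qquad∎$$

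Let $\mathcal F_r$ be the compact set of products $AB$, where $A$ is $k\times r$ stochastic and $B$ is $r\times k$ stochastic. Thus $\mathcal F_k$ contains every stochastic $k\times k$ matrix. Distances between matrices are measured in the maximum-entry norm. Put
$$D_r(M)=\max_{|I|=r}\sum_{|J|=r}|\det M_{I,J}|.$$
This is an operator norm of $\wedge^rM$, so it is submultiplicative. Bounding determinants by permanents gives
$$D_r(M)\le\max_{|I|=r}\mathbb P(\text{independent samples from the rows in }I\text{ are all distinct})\le1.\tag{10}$$

The next lemma is in the spirit of Blackwell's decomposition of inhomogeneous chains [Bl].

**Lemma 5.** Let $2\le r\le k$ and $\eta>0$. There is $N$ such that any stochastic matrices with $\sum_{i=1}^j(1-D_r(A_i))\ge2N$ satisfy $\operatorname{dist}(A_1\cdots A_j,\mathcal F_{r-1})<\eta$.

*Proof.* Suppose there is a counterexample for every $N$. Cut off $N$ consecutive groups of factors, each with $\sum(1-D_r(A_i))\in[1,2)$. The product of each group has $D_r\le1/e$.

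By compactness, two of the $N$ prefix products ending at the ends of these groups are within $o(1)$ of each other as $N\to\infty$. So there are stochastic matrices $P,B,Q$ with
$$A_1\cdots A_j=PQ,\qquad \|PB-P\|=o(1),\qquad D_r(B)\le1/e.$$
Pass to a subsequential limit. Then $PB=P$, $D_r(B)\le1/e$, and $\operatorname{dist}(PQ,\mathcal F_{r-1})\ge\eta$.

If $B$ had $r$ recurrent classes, the wedge of their stationary laws would be a nonzero fixed vector of $\wedge^rB$. This is impossible since $D_r(B)<1$. So every row of $P$ is a mixture of the same $r-1$ or fewer laws. Hence $P$ and $PQ$ lie in $\mathcal F_{r-1}$, a contradiction. ∎

**Proposition 6.** Fix $\gamma\in(0,\kappa)$. For every sufficiently large $w$, we have $\mathbb E\,e^{\gamma w\Delta(M_w)}<\infty$. Moreover, for all positive multiples $t$ of $w$, all $3\le r\le k$ and all $\eta>0$,
$$\mathbb E\,s(M_t)^{-2\gamma t}\le(C/t)^{2\gamma t},\tag{11}$$
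$$\mathbb P\big(\operatorname{dist}(M_t,\mathcal F_{r-1})\ge\eta\big)\le(C_\eta/t)^{r\gamma t}.\tag{12}$$

*Proof.* The Dirichlet integral shows that $\mathbb E\,e^{bW(S_1)}<\infty$ for $b<\alpha$. For large $w$ we have $\frac{\gamma w}{(k-1)(w-k)}<\alpha$. So Lemma 4 gives
$$\mathbb E\,e^{\gamma w\Lambda_r(M_w)}<\infty\qquad(2\le r\le k).\tag{13}$$

Write $t=jw$, and split $M_t$ into $j$ independent copies of $M_w$. For i.i.d. positive variables $Y_i$ and $a>0$, the AM–GM inequality gives
$$\mathbb E\,(Y_1+\dots+Y_j)^{-aj}\le j^{-aj}(\mathbb E\,Y_1^{-a})^j.\tag{14}$$

Since $s=2\operatorname{artanh}(e^{-\Delta/2})\ge2e^{-\Delta/2}$, (13) gives $\mathbb E\,s(M_w)^{-2\gamma w}<\infty$. Now (7) and (14) prove (11).

Next let $M$ be positive, and put $u=1-D_r(M)$. By (10), there are rows $a_1,\dots,a_r$ whose independent samples collide with probability at most $u$. In particular $u>0$. Choose $c_i$ with $M(a_i,c_i)\ge1/k$. Then $M(a_l,c_i)\le ku$ for $l\ne i$, so
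$$\Lambda_r(M)\ge r\log\frac1{k^3u}.$$
By (13), $\mathbb E\,(1-D_r(M_w))^{-r\gamma w}<\infty$. Lemma 5, (14) and Markov's inequality prove (12). ∎

## 4. Two density bounds

**Lemma 7.** There is $t_0$ such that $\|\nu K^t/\pi_n-1\|_\infty\le Ce^{-ct}$ for all $n$, all exchangeable laws $\nu$ on $[k]^n$, and all $t\ge t_0$.

*Proof.* Any two rows of a positive stochastic matrix are at total variation distance at most $1-e^{-\Delta}\le4\tau$. By (2) and (7), any two rows of $K^t$ are then at distance at most $4nb_0^t$. So every nontrivial eigenvalue of $K$ has modulus at most $b_0$.

We may work with the reversible chain $\overline K$ of colour counts. On count vectors $v$ with sum $N\ge1$, the Dirichlet-multinomial law is
$$R_{N,b}(v)=\frac{N!}{(kb)_N}\prod_a\frac{(b)_{v_a}}{v_a!}\asymp N^{1-k}\prod_a\Big(\frac{v_a+1}N\Big)^{b-1}.$$
In particular, for each $b>0$ the last product sums over $v$ to $O(N^{k-1})$. The stationary law of $\overline K$ is $\overline\pi=R_{n,\theta}$.

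A row $f$ of $\overline K$ is the convolution of the laws $R_{n_a,\alpha}$, and some $n_a$ is at least $n/k$. Convolution with a probability measure does not increase the sum of $(1+\delta)$-th powers. So, for a small fixed $\delta>0$,
$$\sum_vf(v)^{1+\delta}\le Cn^{-(k-1)\delta},\qquad \sum_v\overline\pi(v)^{-\delta}\le Cn^{(k-1)(1+\delta)}.$$
Put $\beta=(1+\delta)^2/(1+2\delta)>1$. Hölder's inequality gives
$$\sum f^\beta\,\overline\pi^{1-\beta}\le\Big(\sum f^{1+\delta}\Big)^{\frac{1+\delta}{1+2\delta}}\Big(\sum\overline\pi^{-\delta}\Big)^{\frac\delta{1+2\delta}}\le C.$$

Thus $\overline K:\ell^1(\overline\pi)\to\ell^\beta(\overline\pi)$ is bounded uniformly in $n$. Since $\overline K$ contracts $\ell^\infty$, Riesz–Thorin interpolation gives the same for $\overline K:\ell^u\to\ell^{\beta u}$, for every $u\ge1$. So a fixed power $\overline K^j$ is uniformly bounded from $\ell^1$ to $\ell^2$, and by duality from $\ell^2$ to $\ell^\infty$. Apply the spectral bound to the middle $t-2j$ steps. ∎

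**Lemma 8.** Suppose the colour frequencies of $x$ converge to $\mu$. For each $\zeta>0$ there is $\eta>0$ such that, for large $n$ and $2\le r\le k$, every stochastic $M$ with $\operatorname{dist}(M,\mathcal F_r)<\eta$ satisfies
$$\max_y\frac{M^{\otimes n}(x,y)}{\pi_n(y)}\le e^{n(H_r(\mu)+\zeta)}.$$

*Proof.* Let $(X,Y)$ have the empirical law of the pairs $(x_i,y_i)$. By (3),
$$\frac1n\log\frac{M^{\otimes n}(x,y)}{\pi_n(y)}=\mathbb E\log M(X,Y)+H(Y)+o(1).$$
The main term is upper semicontinuous jointly in $M$ and the law of $(X,Y)$. By compactness, it suffices to bound it by $H_r(\mu)$ when $M=AB\in\mathcal F_r$ and $X\sim\mu$. We may assume that it is finite.

Define $Z\in[r]$ by $\mathbb P(Z=z\mid X,Y)=A(X,z)B(z,Y)/M(X,Y)$. By Gibbs' inequality,
$$\begin{aligned}\mathbb E\log M(X,Y)+H(Y)&=\mathbb E\log A(X,Z)+\mathbb E\log B(Z,Y)+H(Z|X,Y)+H(Y)\\&\le-H(Z|X)-H(Y|Z)+H(Z|Y)+H(Y)\\&=I(X;Z).\end{aligned}$$
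For a fixed law of $X$, mutual information is convex in the channel from $X$ to $Z$. It is therefore maximized by a deterministic map, so $I(X;Z)\le H_r(\mu)$. ∎

The next lemma explains why three blocks suffice.

**Lemma 9.** For $r\ge4$, $H_r(\mu)/r\le H_{r-1}(\mu)/(r-1)$.

*Proof.* Let $p_1\le\dots\le p_r$ be the masses of an optimal image, with zeros allowed. Merging masses $a,b$ lowers the entropy by
$$F(a,b)=(a+b)\log(a+b)-a\log a-b\log b.$$
This function is symmetric, nondecreasing in each variable, and homogeneous of degree one. Put $\ell=F(p_1,p_2)$.

Merge $p_1$ with $p_2$, then $p_3$ with $p_4$, then these two sums, and then add the other masses one at a time. Each of these $r-1$ merges loses at least $\ell$. The third loses at least $F(2p_1,2p_2)=2\ell$. Hence $H_r\ge r\ell$, and so $H_{r-1}\ge H_r-\ell\ge\frac{r-1}rH_r$. ∎

If the frequencies of $x$ converge to $\mu$, then
$$T(x)=\Big(\max\Big\{\frac{H_2(\mu)}2,\frac{H_3(\mu)}3\Big\}+o(1)\Big)\frac n{\kappa\log n}.\tag{15}$$
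For the lower bound, use the optimal maps to $[2]$ and $[3]$. For the upper bound, consider a partition with $j$ blocks of positive limiting mass. Its numerator is at most $(H_j(\mu)+o(1))n$, and its denominator is at least $(j-o(1))\log n$.

## 5. Proofs of Theorem 1 and Corollary 2

Let $\nu$ be uniform on $\mathcal O_x$. Write $\Delta=\Delta(M_t)$, and define the random probability densities
$$h=\frac{\delta_xM_t^{\otimes n}K^{t_0}}{\pi_n},\qquad g=\frac{\nu M_t^{\otimes n}K^{t_0}}{\pi_n}.$$
The law $\nu M_t^{\otimes n}$ is exchangeable, so $g\le C$ by Lemma 7.

Any $x'\in\mathcal O_x$ is reached from $x$ by at most $m$ transpositions: put the letters other than the most frequent one in place, one at a time. Each transposition changes $M_t^{\otimes n}(\cdot,y)$ by a factor of at most $e^\Delta$. Also $\delta_x\le|\mathcal O_x|\,\nu$. Therefore
$$\|h-g\|_\infty\le C\min\{e^{m\Delta}-1,\ |\mathcal O_x|\}.\tag{16}$$
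Since $\|h-g\|_1\le2$, we have $\|h-g\|_p\le2\|h-g\|_\infty^q$. By (2), Minkowski's inequality and Lemma 7,
$$d_p(x,t+t_0)\le Ce^{-ct}+2\,\mathbb E\|h-g\|_\infty^q.\tag{17}$$

### Upper bound in Theorem 1(a)

Fix $\gamma',\gamma$ with
$$\frac\kappa{1+\epsilon/2}<\gamma'<\gamma<\kappa,$$
and take $w$ from Proposition 6. Let $t$ be the least multiple of $w$ with $t\ge(1+\epsilon/2)qT$. For large $n$, $t+t_0\le(1+\epsilon)qT$. By (5), $\log t\sim\log m$.

Let $\mathcal B=\{\Delta>1/m\}$. Off $\mathcal B$, (16) gives $\|h-g\|_\infty\le Cm\,\tau(M_t)$. By (7) and Jensen's inequality, the complement of $\mathcal B$ contributes at most $C(mb_0^t)^q$ to (17). For large $n$ this is at most $e^{-ct}$, with $c$ independent of $\epsilon$. It remains to prove
$$\frac1t\log\mathbb E\big[\|h-g\|_\infty^q;\mathcal B\big]\to-\infty.\tag{18}$$

On $\mathcal B$ we have $s(M_t)=\log\coth(\Delta/4)\le C(\log m)e^{-\Delta/2}$. So (11) gives
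$$\mathbb E\big[e^{\gamma t\Delta};\mathcal B\big]\le\Big(\frac{C\log m}t\Big)^{2\gamma t}=e^{-(2\gamma-o(1))t\log m}.\tag{19}$$
By passing to subsequences, we may assume that the frequencies of $x$ converge to some $\mu$.

*Case 1: $m/n\to0$.* Put $L=\log(ekn/m)\sim\log(n/m)$. By (4),
$$\begin{aligned}\min\{m\Delta,\log|\mathcal O_x|\}&\le m\min\{\Delta,L\}\le\frac{mL}{L+2\log m}(\Delta+2\log m)\\&\le(1+o(1))\,\kappa T\,(\Delta+2\log m).\end{aligned}$$
Thus (16) gives $\|h-g\|_\infty^q\le Ce^{\gamma't(\Delta+2\log m)}$ for large $n$. By (19), the expectation in (18) is at most
$$\exp\big(-(2(\gamma-\gamma')-o(1))\,t\log m\big).$$
This proves (18) in this case.

*Case 2: $m\asymp n$.* Now $t\log n\asymp n$ and $\log t\sim\log n$. Fix a small $\zeta>0$, and take $\eta$ from Lemma 8. Let $\mathcal B_r$ be the part of $\mathcal B$ on which $r$ is the least integer $\ge2$ with $\operatorname{dist}(M_t,\mathcal F_r)<\eta$. The events $\mathcal B_2,\dots,\mathcal B_k$ partition $\mathcal B$. By (19) for $r=2$, and by (12) for $r\ge3$,
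$$\mathbb P(\mathcal B_r)\le e^{-(r\gamma-o(1))t\log n}.$$

Applying $K^{t_0}$ does not increase the supremum of a density. So Lemma 8 and $g\le C$ give $\|h-g\|_\infty\le e^{n(H_r(\mu)+\zeta)}$ on $\mathcal B_r$, for large $n$. By (15) and Lemma 9,
$$qnH_r(\mu)\le(1+o(1))\,r\kappa qT\log n\le r\gamma't\log n.$$
The contribution of $\mathcal B_r$ is therefore at most
$$\exp\big(\zeta n-(r(\gamma-\gamma')-o(1))\,t\log n\big).$$
For small $\zeta$ this is exponentially small in $n$. Since $t=o(n)$, (18) follows. ∎

### Theorem 1(b)

Write $\chi_x^2(t)=\sum_ia_i\beta_i^{2t}$, where $a_i\ge0$ and the $\beta_i$ are the nontrivial eigenvalues of $K$. Let $t=t_2(x,\varepsilon)\sim T/2$. Fix $\delta,\epsilon\in(0,1)$, and put $t'=\lceil(1+\epsilon)T/2\rceil$. For large $n$, $0\le t'-t\le\epsilon T$.

Split the sum according to whether $|\beta_i|\le\delta$. By part (a),
$$\chi_x^2(t+1)\le\delta^2\chi_x^2(t)+\delta^{-2\epsilon T}\chi_x^2(t')\le\delta^2\varepsilon^2+\delta^{-2\epsilon T}e^{-2cT}.$$
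Since $c$ does not depend on $\epsilon$, the last term tends to zero when $\epsilon$ is small enough in terms of $\delta$. Finally let $\delta\to0$. ∎

### Theorem 1(c)

Suppose $m\le m_0$. By submultiplicativity of $\tau$ and (7), $\Delta(M_t)$ decreases to zero almost surely. By Proposition 6, $e^{m_0\Delta(M_w)}$ is integrable for some $w$. Now (16), (17) and dominated convergence show that $d_\infty(x,t)\to0$ as $t\to\infty$, uniformly in $n$. ∎

### Corollary 2

Part (a) is a special case of Theorem 1, and (b) follows from (15).

For (c), note that $\max\{H_2/2,H_3/3\}\le(\log r)/r$, with equality for $r$ equally frequent colours. Apply Theorem 1 and (15) along subsequences of worst starting words. For the average, $\pi_n(\mathcal O_x)\ge n^{-C}$ gives
$$n^{-C}\max_x\chi_x^2\le\chi^2_{\rm avg}\le\max_x\chi_x^2.$$
At $1-\epsilon$ times the cutoff time, (6) shows that $\max_x\chi_x^2$ is exponentially large in $n$. So the polynomial factor does not affect the cutoff. ∎

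## 6. Proof of Theorem 3

Use the colours $0,1$. By symmetry, assume that $x$ has $m\le n/2$ ones. Then $1/\pi_n(x)=(n+1)\binom nm$.

### 6.1 The spectral weights

Let $V_d$ be the space of polynomials of degree at most $d$ on $\{0,1\}^n$. Let $E_d=V_d\ominus V_{d-1}$ in $\ell^2(\pi_n)$, so that $\dim E_d=\binom nd$.

By (2), $K$ multiplies a multilinear monomial of degree $d$ by $\lambda_d=\mathbb E(S_1(1,1)-S_1(0,1))^d$, modulo $V_{d-1}$. Since $K$ is self-adjoint, it acts on $E_d$ as $\lambda_d$. The difference has the law of
$$\sin^2\Theta-\sin^2\Theta'=\sin(\Theta+\Theta')\sin(\Theta-\Theta'),$$
for independent uniform angles $\Theta,\Theta'$. The two factors are independent. This recovers the eigenvalues of [DZ, DLR1]: $\lambda_d=0$ for odd $d$, and for even $d\ge2$,
$$\lambda_d=4^{-d}\binom d{d/2}^2=\frac{2}{\pi(d+\frac12)}\big(1+O(d^{-2})\big),\qquad \lambda_d\le\min\Big\{\frac14,\frac1d\Big\}.\tag{20}$$

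Let $\omega(d)$ be the $(x,x)$ entry of the orthogonal projection onto $E_d$. Then $\omega$ is a probability vector, and
$$\chi_x^2(t)=\frac1{\pi_n(x)}\sum_{d\ge1}\omega(d)\lambda_d^{2t},\qquad \omega(d)\le\binom nd\Big/\binom nm.\tag{21}$$
The bound holds because the diagonal of the projection is nonnegative, is constant on $\mathcal O_x$, and has sum $\binom nd$.

Let $P_d$ and $Q_d$ be the Legendre functions of the first and second kind.

**Lemma 10.**
$$\sum_d\omega(d)P_d(2u-1)=\frac{u^m}{m!}\,\partial_u^m\big[u^{n-m}(u-1)^m\big].$$

*Proof.* We use $SU(2)$; a related use of $\mathfrak{sl}_2$ appears in [DLR2]. Let $\Pi$ be the orthogonal projection of $(\mathbb C^2)^{\otimes n}$ onto the symmetric tensors. Let $\mathcal H$ be the space of operators $A$ with $A=A\Pi$, with the Hilbert–Schmidt inner product. The group $SU(2)$ acts on $\mathcal H$ by conjugation, with character
$$(z+z^{-1})^n\,\frac{z^{n+1}-z^{-n-1}}{z-z^{-1}}=\sum_d\binom nd\frac{z^{2d+1}-z^{-2d-1}}{z-z^{-1}}.$$
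So spin $d$ occurs $\binom nd$ times, and each copy has one line of weight zero.

Define $Jf=\operatorname{diag}(f)\Pi$. This operator has weight zero, and $\|Jf\|^2=(n+1)\|f\|^2_{\ell^2(\pi_n)}$. If $f$ depends on $d$ coordinates, then $\operatorname{diag}(f)$ lies in a copy of $\operatorname{End}(\mathbb C^2)^{\otimes d}$, which contains only spins at most $d$. The map $A\mapsto A\Pi$ is equivariant. Counting dimensions, $JV_d$ is therefore the whole weight-zero part of the spins at most $d$. Hence $JE_d$ is the weight-zero part of spin $d$.

Let $R\in SU(2)$ be the real rotation through $\phi/2$, and put $u=\cos^2(\phi/2)$. A unit vector of weight zero and spin $d$ has diagonal matrix coefficient $P_d(\cos\phi)$ at $R$. So the left side of the lemma is the normalized diagonal coefficient of $J1_x=e_x(\Pi e_x)^*$. Directly, this coefficient equals
$$R^{\otimes n}(x,x)\sum_{y\in\mathcal O_x}R^{\otimes n}(y,x)=\sum_i\binom mi\binom{n-m}i(u-1)^iu^{n-i}.$$
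Leibniz's rule finishes the proof. ∎

Put $L_\pm(s)=\sum_d(\pm1)^d\omega(d)Q_d(\cosh s)$.

**Lemma 11.** For $s>0$, with $\xi=\tanh(s/2)$,
$$L_+(s)=\frac{1-\xi^2}2\int_{\mathbb R}\frac{dy}{(1+\xi e^y)^{n-m+1}(1+\xi e^{-y})^{m+1}},\qquad |L_-(s)|\le\tfrac12\sinh^{2m-2}(s/2).$$

*Proof.* Neumann's formula [WW, Chapter 15] says that, for $v\notin[0,1]$,
$$Q_d(2v-1)=\frac12\int_0^1\frac{P_d(2u-1)}{v-u}\,du.$$
Apply Lemma 10 and integrate by parts $m$ times. The boundary terms vanish because $n-m\ge m$. Also $(u^m-v^m)/(v-u)$ is a polynomial in $u$ of degree $m-1$. We obtain
$$\sum_d\omega(d)Q_d(2v-1)=\frac{v^m}2\int_0^1\frac{u^{n-m}(1-u)^m}{(v-u)^{m+1}}\,du.$$

For $L_+$, take $v=\cosh^2(s/2)=1/(1-\xi^2)$ and substitute $u=1/(1+\xi e^y)$. Then $v-u=v(1-u)(1+\xi e^{-y})$ and $|du|=u(1-u)\,dy$, which gives the formula.

For $L_-$, take $v=-\sinh^2(s/2)$ and use $Q_d(-z)=(-1)^{d+1}Q_d(z)$. The integrand then has modulus at most $1/|v|$. ∎

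### 6.2 The function $G_\rho$

All estimates below are uniform for $\rho\in[\rho_0,\frac12]$. Let $f(s,y)$ be the expression minimized in the definition of $\psi=\psi_\rho$. The function $f(s,y)/s$ extends smoothly to $s=0$, with value
$$\tfrac12\big((1-\rho)e^y+\rho e^{-y}\big).$$
The minimum of this limit, and its second derivative at the minimum, both equal $\sigma$.

For every $s\in[0,1]$, $f/s$ has positive second derivative in $y$ and tends to infinity as $|y|\to\infty$. So its minimizer is smooth in $(s,\rho)$. Since $\partial_sf>0$, compactness gives
$$\psi(0)=0,\qquad\psi'(0)=\sigma,\qquad\psi'\ge c,\qquad\psi''=O(1)\quad\text{on }[0,1].$$

Let $1\le t\le C_0n/\log n$, and put $\varphi(s)=2t\log s-n\psi(s)$. This function decreases for $s>2t/(cn)$. For $s=O(t/n)$,
$$\varphi''(s)=-(1+o(1))\,2t/s^2.\tag{22}$$
It therefore has a unique maximizer $s_*=\frac{2t}{\sigma n}(1+O(t/n))$. Consequently
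$$\begin{aligned}\log G_\rho(t)&=-2t\log(\pi\sigma n/2)+O(t^2/n),\\ \frac d{dt}\log G_\rho(t)&=2\log\frac{s_*}{\pi t}=-2\log(\pi\sigma n/2)+o(1).\end{aligned}\tag{23}$$

### 6.3 Evaluating the spectral sum

Now let $t$ lie in the range of the theorem. Fix $\delta\in(0,\rho_0)$ with $H(\delta)<c_0/2$. By (20) and (21), the degrees $1\le d\le\delta n$ contribute to $\chi_x^2(t)$ at most
$$(n+1)\big(n^{\sqrt n+1}16^{-t}+e^{nH(\delta)}n^{-t}\big)=O(2^{-t}).\tag{24}$$
The two terms cover $d\le\sqrt n$ and $d>\sqrt n$ respectively.

Write $\sum'$ for the sum over even $d>\delta n$. Put $\hat d=d+\frac12$ and $I=[t/n,\,4t/(\delta n)]$. On $I$ we have $s\asymp1/\log n$.

Apply Laplace's method, with large parameter $ns$, to the integral in Lemma 11. Apply it also to Heine's integral [WW, Chapter 15],
$$Q_d(\cosh s)=\int_0^\infty(\cosh s+\sinh s\cosh y)^{-d-1}\,dy.$$
Both integrands are log-concave in $y$, which controls the tails. Uniformly for $s\in I$ and $\delta n<d\le n$, we get
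$$L_+(s)\sim\sqrt{\frac\pi{2\sigma ns}}\;e^{-n\psi(s)},\qquad Q_d(\cosh s)\sim\sqrt{\frac\pi{2\hat ds}}\;e^{-\hat ds}.$$

Here $L_+(s)=e^{-o(n)}$, while $L_-(s)$ is exponentially small in $n$. The terms with $d\le\delta n$ are also exponentially small, by (21) and the bound $0<Q_d(\cosh s)\le Q_0(\cosh s)=\log\coth(s/2)$. The even degrees sum to $(L_++L_-)/2$, so uniformly on $I$,
$${\sum}'\,\omega(d)\,\hat d^{-1/2}e^{-\hat ds}\sim\tfrac12(\sigma n)^{-1/2}e^{-n\psi(s)}.\tag{25}$$

Multiply (25) by $s^{2t-3/2}/\Gamma(2t-\frac12)$ and integrate over $I$. Each dilated interval $\hat d\,I$ contains $[3t/2,4t]$. A Gamma variable of shape $2t-\frac12$ lies there with probability $1-o(1)$. So the left side becomes $(1+o(1))\sum'\omega(d)\hat d^{-2t}$.

On the right, $s_*$ lies in $I$ and is separated from both endpoints by constant factors. Laplace's method with (22), followed by Stirling's formula, gives
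$${\sum}'\,\omega(d)\,\hat d^{-2t}\sim\frac{(\sigma ns_*)^{-1/2}\sqrt{\pi/t}}{2\,\Gamma(2t-\frac12)}\,e^{\varphi(s_*)}\sim\frac12\Big(\frac e{2t}\Big)^{2t}e^{\varphi(s_*)}.$$
By (20), $\lambda_d^{2t}\sim(2/(\pi\hat d))^{2t}$ uniformly in this sum. Hence
$${\sum}'\,\omega(d)\lambda_d^{2t}\sim\tfrac12G_\rho(t).$$
Together with (21) and (24), this proves the formula for $\chi_x^2$.

For the average, $\chi^2_{\rm avg}(t)=\sum_{d\ge1}\binom nd\lambda_d^{2t}$, and the bound (24) still applies. The binomial theorem replaces (25) by
$${\sum}'\,2^{-n}\binom nde^{-\hat ds}\sim\frac12\Big(\frac{1+e^{-s}}2\Big)^n=\frac12e^{-n\psi_{1/2}(s)}.$$
Integrating against $s^{2t-1}/\Gamma(2t)$ in the same way proves the formula for $\chi^2_{\rm avg}$.

Finally, $\log(2\pi_n(x))=-nH(\rho)+O(\log n)$. So (23) gives the existence, uniqueness and expansion of $t_*$. For $t=t_*+O(1)$ it also gives
$$G_\rho(t)/G_\rho(t_*)\sim(\pi\sigma n/2)^{2(t_*-t)}.$$
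Take $c_0$ small enough that these $t$ lie in the range just treated. The error $O(2^{-t})$ is smaller than every power of $1/n$, so the stated asymptotics for $\chi_x^2(t)$ and $t_2(x,\varepsilon)$ follow. The same argument applies to the average. ∎

## References

[Bl] D. Blackwell, *Finite non-homogeneous chains*, Ann. of Math. 46 (1945).

[CS] G.-Y. Chen and L. Saloff-Coste, *The cutoff phenomenon for ergodic Markov processes*, Electron. J. Probab. 13 (2008).

[CL] H. Crane and S. P. Lalley, *Convergence rates of Markov chains on spaces of partitions*, arXiv:1209.4918.

[DLR1] P. Diaconis, A. Lin and A. Ram, *A curiously slowly mixing Markov chain*, arXiv:2511.01245.

[DLR2] P. Diaconis, A. Lin and A. Ram, *Schur–Weyl duality for diagonalizing a Markov chain on the hypercube*, arXiv:2512.23285.

[DZ] P. Diaconis and C. Zhong, *Hahn polynomials and the Burnside process*, arXiv:2012.13829.

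[FP1] I. Z. Feng and J. E. Paguyo, *Analysis of a twisted Bose–Einstein Markov chain with applications to sampling Catalan structures*, arXiv:2605.16244.

[FP2] I. Z. Feng and J. E. Paguyo, *Gaussian limit profiles for cut-and-paste processes*, arXiv:2612.17338.

[NS] E. Nestoridi and A. Sly, work on the total variation profile of the binary Burnside process, as reported in [DLR1] and [FP2].

[Se] E. Seneta, *Non-negative Matrices and Markov Chains*, 2nd ed., Springer, 1981.

[WW] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
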